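\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\msf}{\operatorname{msf}}
\newcommand{\Otil}{\tilde{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\route}{\textsc{Route}}

\title{Fully-Dynamic Light Spanners in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner is \emph{light} if its total weight is close to that of a minimum
spanning forest. Sparse spanners have been maintained under edge updates for two
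decades, and light spanners have recently been maintained for point sets in
doubling metrics. For light spanners of general graphs, we know of no previous
dynamic algorithm, even if one only counts the changes made to the output (the
\emph{recourse}).

We give deterministic algorithms for this problem. For every constant
$\epsilon>0$ and polynomially bounded weights, they maintain
\begin{enumerate}[noitemsep]
\item an $O(k)$-spanner of lightness $\Otil(n^{1/k})$, for any $k\ge1$, in
$O(n^{\epsilon})$ amortized update time,
\item a $\polylog(n)$-spanner of lightness $1+\epsilon$ in $O(n^{\epsilon})$
amortized update time, and
\item a $(2k-1)(1+\epsilon)$-spanner of lightness $\Otil(n^{1/k})$ with
$\Otil(n^{1/k})$ amortized recourse and polynomial update time.
\end{enumerate}
The first algorithm matches the best static trade-off up to a constant factor in
the stretch and polylogarithmic factors in the lightness. The second can also be
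run with stretch and update time $n^{o(1)}$. We prove unconditionally that a
light spanner of constant stretch requires polynomial recourse, and hence
polynomial update time. This separates light spanners from sparse ones. Under
Erd\H{o}s' girth conjecture, the recourse of the third algorithm is optimal up to
polylogarithmic factors.

The algorithms have two components. The first is a black-box reduction to
unweighted spanners of a graph whose vertices are sequences that can be cut and
concatenated. The second is a thinning procedure for such graphs, whose recourse
does not depend on how many edges are moved by a cut.
\end{abstract}

\tableofcontents

\part{Background}

\section{Introduction}\label{sec:intro}

An \emph{$\alpha$-spanner} of a weighted undirected graph $G$ is a subgraph $H$ in
which every distance is at most $\alpha$ times the distance in $G$. The number
$\alpha$ is the \emph{stretch}. In the fully dynamic setting, $G$ changes by edge
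insertions and deletions, and after each such \emph{update} the algorithm has to
report the edges that enter and leave $H$. We measure its \emph{update time} and
its \emph{recourse}, which is the number of reported edges per update.

Dynamic spanners have been studied since the work of Ausiello, Franciosa and
Italiano~\cite{AFI06}. Baswana, Khurana and Sarkar~\cite{BKS12} maintain a
$(2k-1)$-spanner with $\Otil(kn^{1+1/k})$ edges\footnote{$\Otil(\cdot)$ suppresses
factors polylogarithmic in $n$.} in polylogarithmic time against an oblivious
adversary; see also~\cite{FG19}. Against an adaptive adversary, Bernstein et
al.~\cite{BBG22} obtain polylogarithmic stretch and update time with $\Otil(n)$
edges, and Chuzhoy and Parter~\cite{CP25} give deterministic algorithms with
smaller stretch and polynomial update time. If only recourse matters,
Bhattacharya, Saranurak and Sukprasert~\cite{BSS22} achieve the near-optimal size
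for every stretch with $O(\log n)$ amortized recourse. All of these results bound
the \emph{number} of edges of $H$.

\paragraph{Light spanners.}
When weights represent the cost of building or using a link, the relevant measure
is the \emph{total weight} of $H$. The \emph{lightness} of $H$ is
$w(H)/\msf(G)$, where $\msf(G)$ is the weight of a minimum spanning forest of $G$.
Light spanners go back to work on cost-sensitive communication~\cite{ABP90} and on
the greedy spanner~\cite{ADD93,CDNS92}, and the static problem is well understood.
For constant $\delta>0$, every graph has a $(2k-1)(1+\delta)$-spanner of lightness
$O(n^{1/k})$~\cite{CW18}, and one can be computed in nearly linear
time~\cite{LS22}. This lightness is optimal under Erd\H{o}s' girth
conjecture~\cite{Erd64}.

The dynamic problem has so far been considered for point sets. Eppstein and
Khodabandeh~\cite{EK24} maintain light spanners in low-dimensional Euclidean space
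with small recourse. Bhore, Conroy and Filtser~\cite{BCF26} give a fast dynamic
algorithm for doubling metrics. For general graphs, the only approach we are aware
of is to run a static algorithm after every update, possibly on top of a dynamic
sparse spanner. This takes $\Omega(n)$ time per update. We ask whether a light
spanner of a general graph can be maintained with small update time, or at least
with small recourse.

\paragraph{Challenges.}
The first difficulty is that lightness is not preserved under unions. Dynamic
algorithms for sparse spanners split the edges by weight, by insertion time or into
expanders, and sparsify each part separately~\cite{BKS12,BBG22}. A part may have a
much heavier minimum spanning forest than the whole graph. For instance, if a star
of unit edges spans the graph, then a light spanner contains no very heavy edge,
although the heavy edges on their own may form a cycle that has to be kept.

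Static algorithms deal with this by contracting pieces of the minimum spanning
forest before they look at heavier edges~\cite{CDNS92,ES16,CW18}. This leads to the
second difficulty. One update to the forest can split or merge two contracted
vertices, each with up to $\Theta(n^2)$ incident edges. The adversary can undo and
repeat such a change forever, so the usual argument that charges a split to its
smaller side does not apply. We cannot afford to look at the edges that move.

\subsection{Our Results}

Throughout, the graph has $n$ vertices and is initially empty, and its weights lie
in $[1,W]$. An amortized bound $t$ means that the first $u$ updates cost
$O((n+u)t)$ in total. Our algorithms are deterministic, so they work against an
adaptive adversary. Table~\ref{tab:results} compares them with earlier work.

\begin{theorem}[Light Spanner]\label{thm:main}
There is a constant $c>0$ such that the following holds for every
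$\epsilon\in[1/\log^c n,1]$ and every integer $1\le k\le\lceil\log n\rceil$. A
deterministic fully dynamic algorithm explicitly maintains a spanner with stretch
$2^{\poly(1/\epsilon)}k$, lightness $O(kn^{1/k}\log^3n)$ and
$O(kn^{1+1/k}\log^2n)$ edges, in $O(n^{\epsilon}\log(2W))$ amortized update time.
\end{theorem}

For constant $\epsilon$ the stretch is $O(k)$. By increasing the stretch, we can
make the spanner almost as light as the forest itself.

\begin{theorem}[Almost Minimum Weight]\label{thm:ultra}
For $\epsilon$ as above and every $\delta\in(0,1]$, a deterministic fully dynamic
algorithm explicitly maintains a spanner with stretch
$2^{\poly(1/\epsilon)}\delta^{-1}\log^5n$, lightness $1+\delta$ and at most
$(1+\delta)n$ edges, in $O(n^{\epsilon}\log(2W))$ amortized update time.
\end{theorem}

With $\epsilon=1/\log\log n$, constant $\delta$ and $W=\poly(n)$, the stretch is
$2^{\poly(\log\log n)}$ and the update time is $n^{o(1)}$. If we count only
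recourse, we recover the stretch of the static constructions.

\begin{theorem}[Small Recourse]\label{thm:recourse}
For every integer $k\ge1$ and every $\delta\in[3/n,1]$, a deterministic fully
dynamic algorithm with polynomial update time maintains a
$(2k-1)(1+\delta)$-spanner of lightness $O(\delta^{-2}n^{1/k}\log n)$, with
$O(\delta^{-1}n^{1/k}\log(2W))$ amortized recourse.
\end{theorem}

A sparse spanner of constant stretch needs only logarithmic recourse~\cite{BSS22}.
For light spanners, the polynomial term is necessary. Let $\gamma_k(n)$ be the
largest number of edges in an $n$-vertex graph of girth at least $2k+2$.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $k\ge1$ be an integer and let $\lambda\ge1$. There is a fixed update sequence on
$n+1$ vertices, with weights in $\{1,\lambda n+1\}$, on which every algorithm that
maintains a spanner of stretch less than $2k+1$ and lightness at most $\lambda$ has
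amortized recourse $\Omega(\gamma_k(n)/n)$. The same holds in expectation for
randomized algorithms that are correct with probability at least $2/3$ after each
update.
\end{theorem}

It is known that $\gamma_k(n)=\Omega(n^{1+1/(2k)})$~\cite{Erd59}. So constant
stretch requires polynomial update time, and polylogarithmic update time requires
stretch $\Omega(\log n/\log\log n)$. The girth conjecture states that
$\gamma_k(n)=\Omega(n^{1+1/k})$ for fixed $k$, and it is known for
$k\in\{1,2,3,5\}$. Whenever it holds, Theorems~\ref{thm:recourse}
and~\ref{thm:lower} determine the recourse up to polylogarithmic factors, for
$W=\poly(n)$ and a small constant $\delta$.

Our time bounds are not tight in their dependence on $\epsilon$. At update time
$n^{\epsilon}$, the lower bound forces stretch $\Omega(1/\epsilon)$, whereas we
achieve $2^{\poly(1/\epsilon)}$. We also leave open whether polylogarithmic stretch,
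lightness and update time can be achieved together, and whether the bounds can be
made worst-case.

\subsection{Techniques}

The first component is a reduction that removes the weights. It produces a
\emph{block system}, which is an unweighted multigraph whose vertices are sequences
of edge endpoints. The sequences can be cut and concatenated.

\begin{theorem}[Informal, see Theorem~\ref{thm:reduction}]
Suppose that one can maintain an $\alpha$-spanner of a block system with $\rho$
edges per non-isolated block. Then one can maintain an $O(\alpha)$-spanner of
lightness $O(\rho\log n)$ in a general weighted graph, using $O(\log(2W))$ block
operations per update.
\end{theorem}

Cutting a traversal of the minimum spanning forest into short pieces is the
standard static route to lightness~\cite{CDNS92,ES16}. We maintain these pieces
using Euler tours~\cite{HK99}.

The second component is a \emph{thinning} algorithm for block systems. It discards
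all but a small fraction of the edges, and its recourse is much smaller than the
factor by which it shrinks the graph. It combines three known ideas.
\begin{itemize}[noitemsep]
\item The greedy spanner has small recourse under deletions, because edges need only
be added to it~\cite{BSS22}.
\item Spanners under vertex splits can be maintained by storing a low-congestion
path for every discarded edge. This is due to Chen et al.~\cite{CKL22}. Finding the
paths with a dynamic distance oracle is due to Chen, Kyng, Liu, Meierhans and Probst
Gutenberg~\cite{CKL24}.
\item Dynamic sparsifiers can be stacked~\cite{EGIN97}. Bernstein et
al.~\cite{BBG22} show that it is enough to keep the product of the recourse bounds
small.
\end{itemize}
The spanners of~\cite{CKL22,CKL24} pay for the edges moved by a split, and they do
not support merges. We avoid both restrictions by placing a balanced tree over each
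block and capping the congestion of the tree edges. The distance oracle is that of
Haeupler, Long and Saranurak~\cite{HLS24}, used as a black box. Their machinery has
also been applied to the dynamic Steiner tree problem~\cite{GHMY26}.

\subsection{Organization}

Section~\ref{sec:overview} explains the main arguments informally, and
Section~\ref{sec:prelim} collects the tools that we cite. Part~\ref{part:reduction}
defines block systems and proves the reduction. In Part~\ref{part:algorithms} we
first prove Theorem~\ref{thm:recourse} as a warm-up (Section~\ref{sec:warmup}). We
then develop the thinning algorithm (Section~\ref{sec:thin}) and derive
Theorems~\ref{thm:main} and~\ref{thm:ultra} from it (Section~\ref{sec:stack}).
Section~\ref{sec:lower} contains the lower bound.

\section{Overview}\label{sec:overview}

\subsection{Reduction to Block Systems}

We always include a minimum spanning forest $T$ in the spanner. Consider the edges of
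weight about $\sigma$. The endpoints of each are connected by edges of $T$ of weight
$O(\sigma)$. We cut the Euler tours of this part of $T$ into blocks of weight about
$\sigma$, and we contract each block. Only $O(w(T)/\sigma)$ contracted vertices are
non-isolated. If we keep $\rho$ edges for each of them, we spend weight
$O(\rho\, w(T))$. A path with $\alpha$ edges in the contracted graph lifts to a walk
of length $O(\alpha\sigma)$ in the spanner.

An update to $T$ changes the tours in a constant number of places. It therefore
causes a constant number of cuts and concatenations of blocks, however many edge
endpoints those blocks contain.

\subsection{Spanners of Block Systems}

\paragraph{Small recourse.}
Suppose that there are $\nu$ non-isolated blocks. For the next $\Theta(\nu)$
operations we ignore all concatenations, which can only decrease distances. We are
left with $O(\nu)$ vertices, and splitting a vertex never creates a short cycle. So
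the greedy algorithm adds only $O(\nu^{1+1/k})$ edges in the whole phase. After that
we start again. This approach is slow because it re-examines every edge after every
operation.

\paragraph{Thinning.}
To find the edges that need attention, we store a short \emph{witness} path for each
discarded edge. A witness crosses a block through a balanced binary tree built on the
endpoints in that block. A cut of the block is simulated by deleting one root-to-leaf
path, which has $O(\log n)$ edges. Once an edge has been used by $\tau$ witnesses, we
\emph{retire} it: existing witnesses keep it, but new ones may not use it. An
operation therefore destroys only $\Otil(\tau)$ witnesses.

Retiring a tree edge acts like one more vertex split, so we need to bound the number
of retirements. With $m$ edges and $q$ operations we compute $\Otil(m+\tau q)$
witnesses. Each witness is short, and each retirement takes $\tau$ uses. So there are
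$\Otil(m/\tau+q)$ retirements, and the factor $\tau$ has cancelled in the second term.
For $k=\log n$ and an oracle of constant approximation, we keep $\Otil(\nu+m/\tau)$
edges, with update time about $\tau$ and only polylogarithmic recourse.

\paragraph{Stacking.}
We take $\tau=n^{O(\epsilon)}$ and apply thinning $O(1/\epsilon)$ times, each time to
the output of the previous application. Both the stretch and the recourse are
multiplied from level to level. We therefore use a constant value of $k$ on all levels
except the last, chosen large enough that the product of the recourse bounds is
$n^{O(\epsilon)}$. The last level alone determines the size of the output.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $n\ge3$. For an edge set $F$, we write $w(F)$ for its
total weight. A subgraph $H$ has stretch $\alpha$ as soon as
$\dist_H(u,v)\le\alpha\, w(e)$ for every edge $e=\{u,v\}$.

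\paragraph{Girth.}
In a multigraph, a loop is a cycle of length $1$ and two parallel edges form a cycle
of length $2$. To \emph{split} a vertex is to replace it by two vertices and
distribute its edge endpoints between them.

\begin{fact}[see \cite{ADD93}]\label{fact:girth}
A multigraph with $v$ vertices and girth greater than $2k$ has at most $2v^{1+1/k}$
edges.
\end{fact}

\begin{observation}\label{obs:split}
Deleting an edge or splitting a vertex does not decrease the girth.
\end{observation}
\begin{proof}
The edges of a cycle in the new graph form a closed trail in the old graph, and a
closed trail contains a cycle.
\end{proof}

\paragraph{Sequences and forests.}
We store sequences in balanced search trees. On at most $M$ elements, each of the
following takes $O(\log M)$ time: cutting, concatenating, finding the sequence and
the rank of an element, computing the total weight of a sequence, marking or
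unmarking an element, and finding the last marked element of a sequence. We break ties
between edge weights by a fixed order, so that the minimum spanning forest is unique.
One update then removes at most one edge from it and adds at most one.

\begin{theorem}[\cite{HLT01}]\label{thm:msf}
The minimum spanning forest of a fully dynamic graph can be maintained
deterministically in $O(\log^4n)$ amortized time per update.
\end{theorem}

\paragraph{Distance oracles.}
An \emph{$(a,U)$-oracle} is a deterministic data structure for an undirected graph $X$
with positive integer edge lengths. It is initialized on an edgeless graph in time
$O(U)$ per vertex, and it handles an edge insertion or deletion in time $O(U)$. Given
vertices $x$ and $y$, it returns in time $O(U)$ a value $\tilde d$ with
$\dist_X(x,y)\le\tilde d\le a\dist_X(x,y)$. On request, it also returns an $x$--$y$
walk of length at most $a\dist_X(x,y)$, in time $O(U)$ per edge of the walk.

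\begin{theorem}[\cite{HLS24}]\label{thm:oracle}
There is a constant $c_0\in(0,1)$ such that, for every
$\epsilon\in[1/\log^{c_0}v,1]$, graphs with $v$ vertices and lengths at most
$\poly(v)$ have an $(a,U)$-oracle with $a=2^{\poly(1/\epsilon)}$ and
$U=v^{\epsilon}\polylog(v)$.
\end{theorem}

We will need oracles for graphs of varying size $v\le2M$ with lengths $O(\log M)$. We
add isolated vertices so that $v\ge\log M$, and we apply Theorem~\ref{thm:oracle} with
the parameter $\min\{1,\epsilon\log(2M)/\log v\}$. This parameter is admissible
whenever $\epsilon\ge1/\log^{c_0}(2M)$. It gives $a=2^{\poly(1/\epsilon)}$ and
$U=M^{\epsilon}\polylog(M)$ for all these graphs.

\part{Reduction to Block Systems}\label{part:reduction}

\section{Block Systems}\label{sec:blocks}

\begin{definition}[Block system]
A \emph{block system} consists of a set of \emph{items}, partitioned into nonempty
sequences called \emph{blocks}, and a set $E$ of \emph{edges}. An edge joins two
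distinct items, and every item is an endpoint of at most one edge. The system is
initially empty and changes by the following operations:
\begin{itemize}[noitemsep]
\item \emph{cut} a block into a nonempty prefix and a nonempty suffix;
\item \emph{join} two blocks by concatenating them;
\item \emph{create} or \emph{destroy} a block consisting of one item that is not an
endpoint;
\item \emph{insert} or \emph{delete} an edge.
\end{itemize}
\end{definition}

For $F\subseteq E$, the \emph{block graph} of $F$ is the multigraph obtained by
contracting every block to a vertex. A block is \emph{busy} for $F$ if it is incident
to a non-loop edge of this multigraph. We write $\nu(F)$ for the number of busy
blocks. Note that $\nu(F)\le\nu(E)$.

\begin{definition}[Block spanner]
A set $E'\subseteq E$ is an \emph{$\alpha$-block spanner} of $E$ if, for every edge of
$E$, the blocks of its two endpoints are joined by a path of at most $\alpha$ edges in
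the block graph of $E'$.
\end{definition}

An $\alpha'$-block spanner of an $\alpha$-block spanner of $E$ is an
$\alpha\alpha'$-block spanner of $E$.

\begin{observation}\label{obs:nu}
One operation changes $\nu(E)$ by at most $2$ and $|E|$ by at most $1$.
\end{observation}
\begin{proof}
An edge operation affects only the blocks of its two endpoints. A cut or a join
replaces one block by two, or two by one, and it does not change whether any other
block is busy. A created or destroyed block is not busy.
\end{proof}

\section{The Black-Box Reduction}\label{sec:reduction}

This section proves the following theorem. Its parameter $\eta$ controls the width of
the weight classes, and $\beta$ controls the weight of a block.

\begin{theorem}[Black-Box Reduction]\label{thm:reduction}
Let $\A$ be a deterministic algorithm for block systems with at most $4n^2$ items and
$O(n)$ blocks. Suppose that $\A$ maintains an $\alpha$-block spanner with at most
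$\rho\,\nu(E)$ edges, and that any $q$ operations take time $O(qt)$ and cause $O(qr)$
changes, where $t\ge\log^4n$ and $r\ge1$. Then, for all $\eta\in(0,1]$ and
$\beta\ge1/n$, a deterministic fully dynamic algorithm maintains a spanner with
\[
\text{stretch }(1+\eta)\alpha+(\alpha+1)\beta,\qquad
\text{lightness }1+O\Big(\frac{\rho\log n}{\beta\eta}\Big),\qquad
\text{size }n+O\Big(\frac{\rho n}{\beta\eta}\Big).
\]
Its amortized update time is $O(t\eta^{-1}\log(2W))$, and its amortized recourse is
$O(r\eta^{-1}\log(2W))$.
\end{theorem}

Let $T$ be the minimum spanning forest, maintained by Theorem~\ref{thm:msf}. Put
$\sigma_i=(1+\eta)^i$ for $i\ge0$. There are $O(\eta^{-1}\log(2W))$ indices with
$\sigma_i\le W$, which we call \emph{scales}. For each scale define
\[
E_i=\{e\in E(G):\sigma_i\le w(e)<\sigma_{i+1}\},\qquad
T_i=\{e\in T:w(e)<\sigma_{i+1}\}.
\]
We regard $T_i$ as a forest on all $n$ vertices. No edge on the path in $T$ between
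the endpoints of an edge $e$ is heavier than $e$. Hence both endpoints of each edge of
$E_i$ lie in the same tree of $T_i$.

\subsection{Maintaining the Blocks}

Fix a scale $i$. We represent each tree of $T_i$ by a sequence of items, called its
\emph{tour}. Take a closed walk that traverses every edge of the tree once in each
direction. The tour contains one \emph{arc item} for each traversal, in order, and the
weight of this item is the weight of the edge. For each vertex $v$ of the tree, the tour
also contains one \emph{vertex item} and one \emph{endpoint item} for every edge of
$E_i$ at $v$. These items have weight $0$, and each is placed at a position where the
walk is at $v$. The edges of the block system are the edges of $E_i$, each joining its
two endpoint items.

Every tour is partitioned into intervals, and these are the blocks. Between updates we
maintain two invariants.
\begin{enumerate}[label=(B\arabic*),noitemsep]
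\item\label{B1} Every block has weight at most $\beta\sigma_i$ or consists of a single
arc item.
\item\label{B2} Any two consecutive blocks of a tour have total weight greater than
$\beta\sigma_i$.
\end{enumerate}

\begin{lemma}\label{lem:maintain}
The system can be initialized with $O(n)$ operations. After an update to $G$,
invariants~\ref{B1} and~\ref{B2} can be restored with $O(1)$ operations and $O(\log n)$
additional time. There are always at most $4n^2$ items and $O(n)$ blocks.
\end{lemma}

\begin{proof}
Initially every tour is a single vertex item. An update adds or removes at most one
edge of $E_i$. It also removes at most one edge from $T_i$ and adds at most one. We
perform the removals first.

The tours are changed as in~\cite{HK99}. To add a tree edge $\{u,v\}$, rotate the two
tours so that they start at the vertex items of $u$ and $v$. Then concatenate the tour
of $u$, the arc $(u,v)$, the tour of $v$ and the arc $(v,u)$. To remove a tree edge,
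write the tour as $A,(u,v),B,(v,u),C$ and replace it by the tours $B$ and $AC$. A new
endpoint item is placed directly after its vertex item, and the endpoint items of a
deleted edge are taken out. In total, we cut and concatenate tours $O(1)$ times, and we
add or remove $O(1)$ items.

Whenever a tour is cut inside a block, we cut that block. A new item forms its own
block, and an item is destroyed after it has been cut out. These steps
preserve~\ref{B1}. Invariant~\ref{B2} can now fail only for a pair that contains a new
block or that was not consecutive before, and there are $O(1)$ such pairs. While some
pair violates~\ref{B2}, we join it. A join preserves~\ref{B1} and removes one violating
pair. It creates no new one, because the joined block is at least as heavy as each of
its parts. So $O(1)$ joins suffice.

There are $n$ vertex items, fewer than $2n$ arc items and fewer than $n^2$ endpoint
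items. By~\ref{B2}, any two consecutive blocks of a tour contain an arc item. Hence there
are $O(n)$ blocks between updates, and $O(1)$ more during an update.
\end{proof}

\begin{lemma}\label{lem:count}
Let $T_i^*$ be the set of edges of $T$ with weight in
$[\beta\sigma_i/(4n),\,\sigma_{i+1})$. Between updates,
$\nu(E_i)\le12\,w(T_i^*)/(\beta\sigma_i)$.
\end{lemma}

\begin{proof}
Both endpoints of an edge of $E_i$ lie in the same tour. So a tour that contains a busy
block has $b\ge2$ blocks. Let $S$ be its tree, so that the tour has weight $2w(S)$.
By~\ref{B2}, $2w(S)>\lfloor b/2\rfloor\beta\sigma_i$. Since $b\le3\lfloor b/2\rfloor$,
this gives
\[
b\le\frac{6\,w(S)}{\beta\sigma_i}\qquad\text{and}\qquad w(S)>\frac{\beta\sigma_i}{2}.
\]
The edges of $S$ that are lighter than $\beta\sigma_i/(4n)$ have total weight less than
$\beta\sigma_i/4<w(S)/2$. Hence $w(S)\le2w(S\cap T_i^*)$. Summing over the trees proves
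the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

\paragraph{Algorithm.}
For every scale $i$, we run $\A$ on the system of Lemma~\ref{lem:maintain} and obtain a
block spanner $E_i'\subseteq E_i$. The output is $H=T\cup\bigcup_iE_i'$.

\paragraph{Stretch.}
Let $e=\{u,v\}\in E_i$. The blocks of its endpoint items are joined by a path with at
most $\alpha$ edges of $E_i'$. This path visits at most $\alpha+1$ blocks. Each of them
contains an endpoint item, so by~\ref{B1} it has weight at most $\beta\sigma_i$. The arcs
between two endpoint items of a block form a walk in $T$ between the corresponding
vertices. Therefore
\[
\dist_H(u,v)\le\alpha\sigma_{i+1}+(\alpha+1)\beta\sigma_i
\le\big((1+\eta)\alpha+(\alpha+1)\beta\big)\,w(e).
\]

\paragraph{Lightness and size.}
By Lemma~\ref{lem:count},
$w(E_i')\le\rho\,\nu(E_i)\,\sigma_{i+1}\le24\rho\,w(T_i^*)/\beta$. A tree edge of weight
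$x$ belongs to $T_i^*$ only if $x/2<\sigma_i\le4nx/\beta\le4n^2x$. This holds for
$O(\eta^{-1}\log n)$ scales, which gives the bound on the lightness. For the size,
summing a geometric series gives
\[
\sum_i|E_i'|\le\frac{12\rho}{\beta}\sum_{e\in T}\ \sum_{i:\,\sigma_{i+1}>w(e)}
\frac{w(e)}{\sigma_i}=O\Big(\frac{\rho n}{\beta\eta}\Big).
\]

\paragraph{Complexity.}
By Lemma~\ref{lem:maintain}, $u$ updates cause $O(n+u)$ operations at each scale. The
forest costs $O(\log^4n)$ amortized time and at most two changes per update. Summing
over the scales gives both bounds.\qed

\part{Dynamic Light Spanners}\label{part:algorithms}

\section{Warm-up: Small Recourse}\label{sec:warmup}

We begin with an algorithm that disregards running time. It introduces the phases and
the girth argument that we use again in Section~\ref{sec:thin}.

\begin{lemma}\label{lem:warmup}
For block systems with at most $N$ blocks, a deterministic algorithm with polynomial
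time per operation maintains a $(2k-1)$-block spanner with $O(N^{1/k})\,\nu(E)$ edges.
Any $q$ operations cause $O(qN^{1/k})$ changes.
\end{lemma}

\begin{proof}
The algorithm works in phases. Let $\nu_0$ be the value of $\nu(E)$ at the start of a
phase. The phase lasts for $\max\{1,\lceil\nu_0/4\rceil\}$ operations, and we respond to
the last of these by starting a new phase. So at most $\nu_0/4$ operations are handled
within the phase.

\paragraph{Algorithm.}
We keep a partition of the items into \emph{cells}, each of which is an interval of a
block. At the start of the phase, the cells are the blocks and $E'=\emptyset$. A cut that
falls inside a cell splits it, and a join does not change the cells. A created item forms
a new cell. A deleted edge is removed from $E'$.

At the start and after each operation, we scan $E$. We add an edge to $E'$ if the cells
of its endpoints are at distance greater than $2k-1$ in the \emph{cell graph}, which is
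the multigraph obtained from the current $E'$ by contracting the cells.

\paragraph{Correctness.}
After the scan, the endpoints of every edge are at distance at most $2k-1$ in the cell
graph. Every cell lies inside a block, so $E'$ is a $(2k-1)$-block spanner.

\paragraph{Size and recourse.}
The cell graph has girth greater than $2k$, by the rule for adding edges and
Observation~\ref{obs:split}. In particular it has no loops. So a cell that is incident to
$E'$ was a busy block at the start of the phase, or was produced by a cut, or contains an
endpoint of an edge inserted during the phase. There are at most
$\nu_0+2\cdot\nu_0/4$ such cells. An edge leaves $E'$ during the phase only when it is
deleted. By Fact~\ref{fact:girth}, the number of edges that ever enter $E'$ in the phase
is therefore $O(\nu_0^{1+1/k})=O(N^{1/k}\nu_0)$.

By Observation~\ref{obs:nu}, $\nu(E)\ge\nu_0/2$ throughout the phase, which gives the
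size bound. If the preceding phase had $\ell$ operations, then
$\nu_0\le4\ell+2\ell$. The first phase has $\nu_0=0$. Hence the values $\nu_0$ sum to at
most $6q$, which gives the bound on the number of changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recourse}]
Apply Theorem~\ref{thm:reduction} to Lemma~\ref{lem:warmup}, with $\eta=\beta=\delta/3$.
We have $\alpha=2k-1$ and $\rho,r=O(n^{1/k})$. Since $\alpha+1\le2\alpha$, the stretch
is at most $(2k-1)(1+\eta+2\beta)=(2k-1)(1+\delta)$.
\end{proof}

\section{Thinning a Block System}\label{sec:thin}

In this section and the next, the block system has at most $M\ge4$ items, and
$h=\lceil\log M\rceil$. We assume an $(a,U)$-oracle with $U\ge h$ for graphs with at most
$2M$ vertices and lengths at most $2h$. The main technical result is the following.

\begin{theorem}[Thinning]\label{thm:thin}
There is an absolute constant $C\ge1$ such that the following holds for all integers
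$k,\tau\ge1$, with
\[
R(k)=C\,a^2k\,h^2M^{1/k}.
\]
A deterministic algorithm maintains a $4a^2k$-block spanner $E'$ of $E$ such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item $|E'|\le R(k)\big(\nu(E)+|E|/\tau\big)$ after every operation,
\item any $q$ operations cause at most $R(k)\,q$ changes to $E'$, and
\item any $q$ operations take $O(\tau a^2kh^2U\,q)$ time.
\end{enumerate}
\end{theorem}

The bound in (ii) does not depend on $\tau$. This is what will allow us to apply the
theorem repeatedly.

\subsection{Algorithm}

\paragraph{Phases.}
Let $Z=\nu(E)+|E|/\tau$. We write $E_0$, $\nu_0$ and $Z_0$ for the values of $E$,
$\nu(E)$ and $Z$ at the start of a phase. The phase lasts for
$\max\{1,\lceil Z_0/6\rceil\}$ operations, and we respond to the last of these by
starting a new phase. So at most $Z_0/6$ operations are handled within the phase. The
edges of $E_0$ are called \emph{old}. Edges inserted during the phase are called
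\emph{new}.

\paragraph{Initialization.}
We mark the endpoints of the old edges. For every block with a marked item, we build a
binary tree of depth at most $h$ in which every internal node has two children. Its
leaves are the marked items of the block, in their order. These trees form the
\emph{scaffold}, which has fewer than $2M$ nodes.

We run the oracle on a graph $X$ whose vertices are the scaffold nodes. Initially, $X$
consists of the scaffold edges, each of length $1$. Every edge that enters $X$ has a
counter called its \emph{load}, which starts at $0$ and never decreases. We set
$E'=\emptyset$ and call $\route(e)$ for every old edge $e$.

\paragraph{Procedure $\route(e)$.}
Let $x$ and $y$ be the endpoints of $e$. Ask the oracle for an estimate $\tilde d$ of
$\dist_X(x,y)$.
\begin{enumerate}
\item If $\tilde d>8akh$, then \emph{keep} $e$. That is, add $e$ to $E'$, and insert it
into $X$ with length $2h$.
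\item Otherwise, ask the oracle for an $x$--$y$ walk and shorten it to a simple path.
Store this path as the \emph{witness} of $e$, and add $1$ to the load of each of its
edges. \emph{Retire} every edge whose load reaches $\tau$, by deleting it from $X$.
\end{enumerate}
Retiring an edge changes neither $E'$ nor any witness.

\paragraph{Handling an operation.}
Some operations \emph{kill} scaffold edges or kept edges, as follows. An edge can be
killed whether or not it has been retired.
\begin{itemize}
\item When an edge is inserted, add it to $E'$. It is not added to $X$.
\item When an edge is deleted, remove it from $E'$ and discard its witness, if it has
one. If it is a kept edge, kill it.
\item When a block is cut, let $z$ be the last marked item of the prefix. If $z$ exists,
kill all surviving scaffold edges on the path from $z$ to the root of its tree.
\item A join, a creation or a destruction kills nothing.
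\end{itemize}
We then delete the killed edges from $X$, if they are still in it. For every old edge $e$
whose witness contains a killed edge, we discard the witness and call $\route(e)$ again.

\subsection{Analysis}

Fix a phase. We first prove the stretch bound, then count the edges that enter $E'$, and
finally amortize over the phases.

\subsubsection{Stretch}

\begin{claim}\label{clm:scaffold}
If two marked items are joined by a path of scaffold edges none of which has been killed,
then they lie in the same block.
\end{claim}

\begin{proof}
A \emph{gap} is a pair $(z,z')$ of consecutive leaves of one scaffold tree. We say that it
\emph{opens} at the first cut that puts $z$ and $z'$ into different blocks. Until then,
$z$ precedes $z'$ in a common block, with no marked item between them. This is true at the
start of the phase, and no operation places an item between two items of the same block.
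So when the gap opens, $z$ is the last marked item of the prefix. From then on, every edge
between $z$ and its root is killed.

Now let $x$ and $y$ be distinct leaves as in the claim, with $x$ to the left of $y$. Let
$v$ be their lowest common ancestor. The path between $x$ and $y$ uses both edges from $v$
to its children, so neither of these has been killed. Consider any gap $(z,z')$ between
$x$ and $y$. The leaf $z$ is a proper descendant of $v$, so its path to the root contains
one of these two edges. Hence the gap has not opened. It follows that all leaves from $x$
to $y$ lie in one block.
\end{proof}

\begin{claim}\label{clm:stretch}
Every witness has at most $p=8a^2kh$ edges. After every operation, $E'$ is a $4a^2k$-block
spanner of $E$.
\end{claim}

\begin{proof}
When a witness is found, its length is at most $a\dist_X(x,y)\le a\tilde d\le8a^2kh$. So
it has at most $p$ edges. At most $4a^2k$ of them are kept edges, since these have length
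$2h$.

After an operation, every edge of $E\setminus E'$ is old and has a witness that contains
no killed edge. The kept edges of this witness are therefore in $E'$. Each maximal subpath
of scaffold edges joins two marked items, and by Claim~\ref{clm:scaffold} these lie in the
same block. So the kept edges of the witness form the required walk in the block graph.
\end{proof}

\subsubsection{Counting the Kept Edges}

\begin{claim}\label{clm:removed}
In the phase there are at most $2\tau hZ_0$ calls to \route. The number of edges that are
killed or retired is at most $D=17a^2kh^2Z_0$.
\end{claim}

\begin{proof}
An operation kills at most $h$ edges, so at most $hZ_0$ edges are killed. An edge leaves
$X$ when its load reaches $\tau$, and it never returns. So it lies on at most $\tau$
witnesses in the whole phase, and killing it causes at most $\tau$ calls. As
$|E_0|\le\tau Z_0$, the number of calls is at most
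\[
|E_0|+\tau hZ_0\le2\tau hZ_0.
\]
Each call raises the total load by at most $p$, and each retired edge has load $\tau$.
Hence at most $p\cdot2\tau hZ_0/\tau=16a^2kh^2Z_0$ edges are retired. Adding the killed
edges gives the bound $D$.
\end{proof}

A \emph{piece} is a connected component of the forest formed by the scaffold edges that
are currently in $X$. A kept edge is \emph{active} while it is in $X$. The \emph{piece
graph} is the multigraph of active edges, with every piece contracted to a vertex.

\begin{claim}\label{clm:girth}
The piece graph always has girth greater than $2k$. It has at most $\nu_0+2D$ non-isolated
vertices.
\end{claim}

\begin{proof}
The piece graph starts without edges. Deleting an edge from $X$ either deletes an edge of
the piece graph or splits one of its vertices. By Observation~\ref{obs:split}, this does
not decrease the girth.

Suppose that keeping an edge $\{x,y\}$ closed a cycle of length at most $2k$. Just before
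this, the pieces of $x$ and $y$ were joined by a path of $j\le2k-1$ active edges, where
possibly $j=0$. Every piece has diameter at most $2h$, and every active edge has length
$2h$. So $\dist_X(x,y)\le(2j+1)\cdot2h<8kh$. Then $\tilde d\le8akh$, and the edge would
not have been kept.

For the second statement, consider a scaffold tree that is still entirely in $X$ and whose
block was not busy at the start of the phase. Every old edge with an endpoint in this tree
has both endpoints in it. The piece graph has no loops, so this tree is an isolated vertex.
At most $\nu_0+D$ trees are not of this kind, since at most $D$ trees have lost an edge.
They have lost at most $D$ edges in total, so they form at most $\nu_0+2D$ pieces.
\end{proof}

\begin{claim}\label{clm:total}
At most $O(a^2kh^2M^{1/k})\,Z_0$ edges enter $E'$ during the phase, including its
initialization.
\end{claim}

\begin{proof}
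At any moment, every edge that has been kept so far is active, retired or killed. There are
fewer than $2M$ pieces. By Claim~\ref{clm:girth} and Fact~\ref{fact:girth}, the number of
active edges is at most $2(\nu_0+2D)(2M)^{1/k}$. At most $D$ edges are retired or killed,
and there are at most $Z_0$ new edges. The claim follows from $\nu_0\le Z_0$.
\end{proof}

\subsubsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
The stretch bound is Claim~\ref{clm:stretch}.

By Observation~\ref{obs:nu}, one operation changes $Z$ by at most $3$. Hence $Z\ge Z_0/2$
throughout a phase, and Claim~\ref{clm:total} gives (i) if $C$ is large enough.

If the preceding phase had $\ell$ operations, then $Z_0\le6\ell+3\ell$. The first phase has
$Z_0=0$. So after $q$ operations, the values $Z_0$ of all phases started so far sum to at
most $9q$. Every removal from $E'$ is preceded by an addition, so Claim~\ref{clm:total}
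gives (ii) if $C$ is large enough.

It remains to bound the time. We store the blocks in balanced search trees, at a cost of
$O(h)$ per operation. At the start of a phase we sort the endpoints of the old edges by
block and rank. This lets us compute $\nu_0$ and build the scaffold in $O(|E_0|h)$ time,
without visiting any other item. If $E_0$ is empty, there is nothing to build. The graph $X$
has $O(|E_0|)$ vertices, and $O(|E_0|)$ edges ever enter it. Initializing and updating the
oracle thus costs $O(|E_0|hU)$, which also covers the padding from
Section~\ref{sec:prelim}. Each edge of $X$ stores the list of witnesses that use it, so we
can find the witnesses affected by a killed edge directly. A call to \route{} costs $O(pU)$.
By Claim~\ref{clm:removed}, the phase takes time
\[
O\big(|E_0|hU+\tau hZ_0\cdot pU\big)=O(\tau a^2kh^2U\,Z_0),
\]
apart from the $O(h)$ per operation. This includes discarding the data structures at its
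end. Summing over the phases gives (iii).
\end{proof}

\section{Light Spanners with Small Update Time}\label{sec:stack}

We now remove the term $|E|/\tau$ from the size bound of Theorem~\ref{thm:thin} by applying
the theorem several times.

\begin{theorem}\label{thm:stack}
For all integers $L,k\ge1$, a deterministic algorithm maintains an $\alpha$-block spanner
with at most $\rho\,\nu(E)$ edges, where
\[
\alpha=(4a^2L^2)^L\cdot8a^2k\qquad\text{and}\qquad\rho=O\big(a^2kh^2M^{1/(2k)}\big).
\]
Its amortized time per operation is $k\,(aLh)^{O(L)}M^{3/L}\,U$.
\end{theorem}

\begin{proof}
Let $R=R(L^2)$ and $\tau=\lceil2RM^{1/L}\rceil$.

\paragraph{Algorithm.}
We maintain edge sets $E=F_0\supseteq F_1\supseteq\dots\supseteq F_{L+1}$ on the same items
and blocks. Level $j$ runs Theorem~\ref{thm:thin} on $F_{j-1}$ and outputs $F_j$. Levels
$1,\dots,L$ use the parameters $(L^2,\tau)$, and level $L+1$ uses $(2k,\tau)$. The output is
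$F_{L+1}$.

An operation is processed by the levels in increasing order. If it is not an edge operation,
level $j$ first receives the operation itself. Level $j$ then receives the net changes to
$F_{j-1}$, with the deletions before the insertions. These are legal operations, because
$F_{j-1}\subseteq E$ holds both before and after the changes.

\paragraph{Correctness.}
The stretch bounds of the levels multiply, which gives $\alpha$. Write $\nu=\nu(E)$. Once an
operation has been processed by all levels, Theorem~\ref{thm:thin}(i) gives
$|F_j|\le R\nu+(R/\tau)|F_{j-1}|$ for $j\le L$. Since $R/\tau\le M^{-1/L}/2$ and
$|F_0|\le M$,
\[
|F_L|\le2R\nu+M(R/\tau)^L\le2R\nu+\tfrac12 .
\]
If $\nu=0$, then $F_L$ is empty. So in all cases $|F_L|\le3R\nu$, and hence
$\nu(F_L)+|F_L|/\tau\le3\nu$. The last level therefore outputs at most $3R(2k)\,\nu$ edges.

\paragraph{Complexity.}
Let $q_j$ be the number of operations that level $j$ receives during $q$ operations on $E$.
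Then $q_1=q$. By Theorem~\ref{thm:thin}(ii), $q_{j+1}\le q+Rq_j$ for $j\le L$. So
$q_j\le(2R)^Lq$ on every level. By Theorem~\ref{thm:thin}(iii), the total time is
\[
O\big(L\cdot(2R)^Lq\cdot\tau a^2(L^2+k)h^2U\big).
\]
We have $R=Ca^2L^2h^2M^{1/L^2}$ and $\tau=O(RM^{1/L})$. The exponent of $M$ in this bound is
therefore $(L+1)/L^2+1/L\le3/L$. The remaining factors are at most $k(aLh)^{O(L)}Uq$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ultra}]
Take $M=4n^2$ and $L=\lceil24/\epsilon\rceil$. Use the oracle of Theorem~\ref{thm:oracle}
with the parameter $\epsilon/8$. Then $a=2^{\poly(1/\epsilon)}$, $U=\Otil(n^{\epsilon/4})$
and $M^{3/L}=O(n^{\epsilon/4})$. The other factors in the time bound of
Theorem~\ref{thm:stack} amount to $2^{\poly(1/\epsilon)}(\log n)^{O(1/\epsilon)}$. If
$\epsilon\ge1/\log^cn$ and $c$ is small enough, this is $O(n^{\epsilon/4})$. So
Theorem~\ref{thm:stack} gives an algorithm with $O(n^{\epsilon})$ amortized time per operation
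and
\[
\alpha=2^{\poly(1/\epsilon)}k,\qquad\rho=O(a^2kn^{1/k}\log^2n).
\]
We apply Theorem~\ref{thm:reduction} to it with $\eta=1$ and $\beta\ge1$. The resulting stretch
is at most $4\alpha\beta$, and the amortized update time is $O(n^{\epsilon}\log(2W))$.

For Theorem~\ref{thm:main}, take $\beta=a^2$. The lightness is
$1+O(\rho\log n/\beta)=O(kn^{1/k}\log^3n)$, and the size is $O(kn^{1+1/k}\log^2n)$.

For Theorem~\ref{thm:ultra}, take $k=\lceil\log n\rceil$, so that $\rho=O(a^2\log^3n)$. Take
$\beta=C'a^2\delta^{-1}\log^4n$ for a sufficiently large constant $C'$. The lightness is then at
most $1+\delta$, the size is at most $(1+\delta)n$, and the stretch is
$2^{\poly(1/\epsilon)}\delta^{-1}\log^5n$.
\end{proof}

\section{A Lower Bound on the Recourse}\label{sec:lower}

The lower bound alternates between two graphs that differ in only $n$ edges. One of them needs
all of its heavy edges for the stretch, and the other cannot afford any of them.

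\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Gamma$ be an $n$-vertex graph with $m=\gamma_k(n)$ edges and girth at least $2k+2$. Give
each of its edges weight $\lambda n+1$, and let $z$ be an additional vertex. The update sequence
first inserts the edges of $\Gamma$. It then performs $s=\lceil m/n\rceil$ rounds. Each round
inserts $n$ edges of weight $1$ that join $z$ to all vertices of $\Gamma$, and then deletes them
again. There are $m+2ns\le3ns$ updates in total.

In the middle of a round, the minimum spanning forest has weight $n$. A subgraph of lightness at
most $\lambda$ therefore contains no edge of $\Gamma$. At the end of a round, $z$ is isolated. Any
other path between the endpoints of an edge of $\Gamma$ then has at least $2k+1$ edges. So a
spanner of stretch less than $2k+1$ contains all of $\Gamma$.

The output is correct at both moments with probability at least $1/3$, and in that case it changes
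by at least $m$ edges during the round. The expected total recourse is thus at least $sm/3$, which
is at least $m/(9n)$ per update.
\end{proof}

\part{Appendices}
\appendix
\section{Table of Results}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|l|}
\hline
\textbf{Reference}&\textbf{Stretch}&\textbf{Lightness}&\textbf{Amortized cost}&\textbf{Type}\\
\hline\hline
\multicolumn{5}{|l|}{\textbf{Dynamic sparse spanners}}\\\hline
\cite{BKS12}&$2k-1$&--&time $\polylog(n)$&oblivious\\\hline
\cite{BBG22}&$\polylog(n)$&--&time $\polylog(n)$&adaptive\\\hline
\cite{BSS22}&$2k-1$&--&recourse $\Otil(1)$&deterministic\\\hline\hline
\multicolumn{5}{|l|}{\textbf{Light spanners}}\\\hline
\cite{CW18,LS22}&$(2k-1)(1+\delta)$&$O(n^{1/k})$&--&static\\\hline
Theorem~\ref{thm:main}&$O(k)$&$\Otil(n^{1/k})$&time $O(n^{\epsilon})$&deterministic\\\hline
Theorem~\ref{thm:ultra}&$O(\log^5n)$&$1+\delta$&time $O(n^{\epsilon})$&deterministic\\\hline
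Theorem~\ref{thm:ultra}&$2^{\poly(\log\log n)}$&$1+\delta$&time $n^{o(1)}$&deterministic\\\hline
Theorem~\ref{thm:recourse}&$(2k-1)(1+\delta)$&$\Otil(n^{1/k})$&recourse $\Otil(n^{1/k})$&deterministic\\\hline
Theorem~\ref{thm:lower}&$<2k+1$&$\poly(n)$&recourse $\Omega(\gamma_k(n)/n)$&lower bound\\\hline
\end{tabular}
\caption{Spanners of general graphs. Here $\epsilon,\delta>0$ are arbitrary constants,
$k\le\log n$ and $W=\poly(n)$. A dash means that no bound is given.}\label{tab:results}
\end{table}

\end{document}
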